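# Intermittency follows from turbulent transport under a sharp condition on the sink

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the high amplitudes in stationary states of the damped and driven discrete nonlinear Schrödinger equation, in every dimension and uniformly in the system size. A particle flux forces strongly nonlinear peaks in all such states if and only if the damping rate satisfies a doubling condition. When only short waves are damped, peaks are necessary for power-law spectra, but exact solutions transport particles at arbitrarily small amplitude.

---

Driven wave systems with a focusing nonlinearity often combine a weak random background with rare, intense peaks. This coexistence has been found in simulations of the nonlinear Schrödinger equation [1,2] and of one-dimensional dispersive models [3,4], where collapses have also been linked to anomalous dissipation [5,6]. Rumpf and Newell [7] proposed that the peaks are unavoidable. Particles that enter at low frequency and leave at high frequency carry away coupling energy, and only the nonlinear energy can make up the loss. Neglecting the energy supplied by the driving, they showed for a chain that the cubic term at wavenumber $\pi$ must be at least four times the field at that wavenumber. They concluded that every stationary solution contains coherent structures, and obtained the heights $2$ and $2/\sqrt3$ from one- and two-peak models.

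Their inequality compares two sums with cancelling terms, so it does not by itself force a large amplitude. Later rigorous work addresses other questions: balance relations for random driving [8], lower bounds on Sobolev norms [9], and conditional flux laws for the defocusing equation [10]. For fluids, intermittency has been derived from an assumption on the dimension of the dissipation [11]. We know of no earlier proof or disproof of the claim in [7].

This paper determines when the claim is true. We derive an exact bound on the sixth moment (A), a bound on the tail of the amplitude distribution (B), and optimal bounds on high moments for hyperviscosity (C). We then identify the sinks for which peaks are necessary in every stationary state (D). The sink of [7] is not one of them, and for it the unrestricted claim is false. The energy mechanism throughout is that of [7].

On the periodic lattice of $N^d$ sites we consider

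$$
i\dot\phi=L\phi-F(\phi)+i\gamma c_0-iG\phi,\qquad F(\phi)=|\phi|^2\phi .
\tag{1}
$$

The Fourier coefficients of $\phi$ and $F(\phi)$ are $c_k$ and $f_k$, normalized so that $c_0$ is the spatial mean. The coupling $L$ multiplies $c_k$ by $\omega_k=\sum_{j=1}^d(2-2\cos k_j)$, and the damping $G$ multiplies it by $g_k=g(\omega_k)$. The *sink* $g$ is nondecreasing and right-continuous, with $g(0)=0$ and $g_{\max}=g(4d)>0$. It is continued as a constant beyond $4d$.

The gain $\gamma>0$ is either constant or given by the feedback $\gamma=J/(2|c_0|^2)$, which fixes the particle input $J$. The model of [7], in continuous time, has $d=1$ and the *band sink*: $g=\nu$ for $\omega\ge\omega_b$ and $g=0$ below. Here $\omega_b=2-2\cos(7\pi/8)\approx3.85$, or $\omega_b=4$ if only the mode $\pi$ is damped.

A stationary state is a stationary random solution with finite moments and finite mean gain. Brackets denote the average over the ensemble and the sites. We write

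$$
\|u\|^2=\langle|u|^2\rangle,\qquad n_k=\langle|c_k|^2\rangle,\qquad M_{2m}=\langle|\phi|^{2m}\rangle,\qquad \rho=M_2 .
$$

The particle flux per site, assumed positive, and the mean frequency of the absorbed particles are

$$
J=2\sum_kg_kn_k,\qquad \Omega_D=\frac2J\sum_kg_k\omega_kn_k .
$$

The energy per site $H$ satisfies $\partial H/\partial\bar c_k=\omega_kc_k-f_k$. Let $\Omega_F$ be the energy that the driving supplies per particle, so that $\Omega_FJ=-2\,\mathrm{Re}\langle\gamma\bar c_0f_0\rangle$. Stationarity of $H$ gives

$$
\mathrm{Re}\sum_kg_k\langle\bar c_kf_k\rangle=\tfrac12\Delta J,\qquad \Delta=\Omega_D-\Omega_F .
\tag{2}
$$

Thus $\Delta$ is the frequency gap that the particles cross. The approximation made in [7] is $\Omega_F=0$, $\Delta\approx4$.

Equation (2) also holds for other kinds of driving. For homogeneous additive white noise on modes of mean frequency $\omega_F$, Itô's formula gives $\Omega_F=\omega_F-2\rho$. Results (B) and (C) use only (2), so they cover this case too.

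The first bound needs no assumption on $\Omega_F$. Define the mean damping rate $\bar g$ by $\bar gJ=2\sum g_k^2n_k$, and put $\bar\gamma=\langle\gamma\rangle$ and $\Gamma=\bar g+\bar\gamma$.

**(A)** *Every stationary state of (1) satisfies*

$$
M_6\ \ge\ \frac J2\Big(\Gamma+\frac{\Omega_D^2}{\Gamma}\Big)\ \ge\ \Omega_DJ .
\tag{3}
$$

Stationarity of $|c_k|^2$ gives $\mathrm{Im}\langle\bar c_kf_k\rangle=-g_kn_k$ for $k\ne0$. At $k=0$ we use stationarity of $|c_0|^2$ for constant gain, and of $\log|c_0|$ for the feedback. Together with (2), either case yields

$$
\sum_kg_k\langle\bar c_kf_k\rangle=\tfrac J2(\Delta-i\bar g),\qquad
\langle\gamma\bar c_0f_0\rangle=\tfrac J2(-\Omega_F+i\bar\gamma),\qquad
\langle\gamma^2|c_0|^2\rangle=\tfrac J2\bar\gamma .
$$

The Cauchy–Schwarz inequality then gives

$$
\sum_{k\ne0}\langle|f_k|^2\rangle\ge\frac J2\Big(\bar g+\frac{\Delta^2}{\bar g}\Big),\qquad
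\langle|f_0|^2\rangle\ge\frac J2\Big(\bar\gamma+\frac{\Omega_F^2}{\bar\gamma}\Big).
$$

The left sides add up to $M_6$, and $\Delta^2/\bar g+\Omega_F^2/\bar\gamma\ge\Omega_D^2/\Gamma$. This proves (3).

For the single-mode sink of [7] we obtain $M_6\ge4J$ at any strength of damping and driving. The ratio $M_6/\rho^3$, which is $6$ for a Gaussian field, is therefore large whenever $J\gg\rho^3$.

A large moment does not yet fix the height of the peaks. To find it we introduce the tail of the amplitude distribution and a measure of steepness,

$$
Y(\theta)=\big\langle(|\phi|-\theta)_+^6\big\rangle,\qquad
R=\frac{\sum_kg(\Lambda\omega_k)\,n_k}{\sum_kg(\omega_k)\,n_k},\qquad \Lambda=37d .
$$

The number $R$ is the factor by which the dissipation would grow if the sink were moved to frequencies $\Lambda$ times lower. Put $B=3^d$.

**(B)** *Every stationary state with $\Delta>0$ satisfies*

$$
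Y(\theta)\ \ge\ \frac{\Delta^2J}{4232\,B^6g_{\max}}
\qquad\text{at}\qquad
\theta^2=\frac{\Delta}{24B^2\sqrt R}.
\tag{4}
$$

We have not optimized the constants. The proof compares $F(\phi)$ with $F$ of a smoothed field, as in the standard paraproduct proof of Moser's estimates [12]. Let $P_s$ project on the modes with $\omega_k\ge s$, and let $T(s)=\|P_s\phi\|^2$. We first show that, for $0<s\le4d$ and every $\theta>0$,

$$
\|P_sF(\phi)\|\le12B^2\theta^2\,T(s/\Lambda)^{1/2}+23B^3\,Y(\theta)^{1/2}.
\tag{5}
$$

Take $\kappa^2=s/(36d)$ and the triangle function $t_\kappa(x)=(1-|x|/\kappa)_+$ on $[-\pi,\pi]$. Let $K$ be the de la Vallée Poussin kernel with multiplier

$$
\hat K(k)=\prod_{j=1}^d\big(2t_{2\kappa}(k_j)-t_\kappa(k_j)\big)\in[0,1].
$$

A triangle function is the transform of a nonnegative kernel of sum one, so $\sum_n|K_n|\le B$. Put $u=K*\phi$.

If $\hat K(k)\neq0$, then $\omega_k<4d\kappa^2=s/9$. The function $\sqrt{\omega_k}$ is subadditive in $k$, being the Euclidean length of the vector $(e^{ik_j}-1)_j$. Hence $F(u)$ contains only frequencies below $s$, and $P_sF(u)=0$.

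If $\hat K(k)\ne1$, then some $|k_j|>\kappa$. Since $\kappa\le1/3$, this implies $\omega_k\ge\kappa^2(1-\kappa^2/12)>s/\Lambda$. Hence $\|\phi-u\|^2\le T(s/\Lambda)$.

Now let $z=\max(|\phi|,|u|)$ at each site. The difference $|F(\phi)-F(u)|$ is at most $3z^2|\phi-u|$, and also at most $2z^3$. Using the first bound where $z\le2B\theta$ and the second elsewhere gives

$$
|F(\phi)-F(u)|\le12B^2\theta^2|\phi-u|+16\,(z-B\theta)_+^3 .
$$

With $h=(|\phi|-\theta)_+$ we have $(z-B\theta)_+\le\max(h,|K|*h)$. By Young's inequality its sixth moment is at most $(1+B^6)Y(\theta)$. Since $16\sqrt2<23$, (5) follows.

The damping is a superposition of projections, $G=\int P_s\,dg(s)$. Equation (2) therefore implies

$$
\tfrac12\Delta J\le\int T(s)^{1/2}\,\|P_sF(\phi)\|\,dg(s).
\tag{6}
$$

We also have $\int T(s)\,dg=J/2$, $\int T(s/\Lambda)\,dg=RJ/2$ and $\int dg=g_{\max}$. Inserting (5) and applying Cauchy–Schwarz gives

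$$
\tfrac12\Delta J\le6B^2\theta^2\sqrt R\,J+23B^3\big(\tfrac12g_{\max}J\,Y(\theta)\big)^{1/2}.
$$

At the stated $\theta$ the first term equals $\Delta J/4$, which proves (4).

The ratio $R$ is bounded in two important cases.

The first is a *doubling* sink, meaning that $g(2s)\le Dg(s)$ for some $D$ and all $s>0$. Then $R\le D^{1+\log_2\Lambda}$ in every state. Viscosity and hyperviscosity are doubling.

The second is a spectrum that is not too steep. For the band sink, $R=T(\omega_b/\Lambda)/T(\omega_b)$. For the band of finite width, this is bounded uniformly in $N$ if $n_k$ is comparable to a fixed power of $\omega_k$ on $\omega_k\ge\omega_b/\Lambda$. That includes the Rayleigh–Jeans form to which [7] compares its weakly damped spectrum.

In both cases, if $\Delta$ is of order one, peaks of order one occur however small $\rho$ and $J$ are. Moreover $M_{2m}\ge\theta^{2m-6}Y(\theta)$ for $m\ge3$. Each of these moments thus exceeds a constant times $J/g_{\max}$, whereas a Gaussian field has $M_{2m}=m!\,\rho^m$.

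For viscosity, $g=\nu\omega$, the height can be bounded with the best constant. Summation by parts turns (2) into

$$
\Delta\|\nabla\phi\|^2=\mathrm{Re}\langle\nabla\bar\phi\cdot\nabla F(\phi)\rangle ,
$$

where $\nabla$ is the lattice gradient. On each bond $|\nabla F(\phi)|\le3\sup|\phi|^2\,|\nabla\phi|$, so

$$
\sup|\phi|^2\ge\Delta/3 .
\tag{7}
$$

At $\Delta=4$ this is the height $2/\sqrt3$ of the two-peak model in [7].

If the dissipation takes place at wavelengths much longer than the lattice spacing, the factor $g_{\max}$ makes (4) wasteful. A threshold that depends on $s$ removes this loss. Let $g=\nu\omega^p$ with $p\ge1$, and let $\Omega_*=(J/2\nu\rho)^{1/p}$ be the frequency at which the damping rate equals $J/2\rho$.

**(C)** *There is $c=c(d,p)>0$ such that every stationary state with $\Omega_F\le\Omega_D/2$ satisfies*

$$
\frac{M_{2m}}{\rho^m}\ \ge\ \Big(\frac{c\,\Omega_*}{\rho}\Big)^{m-1}\qquad\text{for all }m\ge p+2 .
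\tag{8}
$$

Write $S_p=\sum\omega_k^pn_k$. Then $J=2\nu S_p$ and $\Omega_D=S_{p+1}/S_p$, so $\Delta S_p\ge S_{p+1}/2$. Hölder's inequality gives $\Omega_D\ge\Omega_*$ and $S_{p+1}\ge\rho\,\Omega_*^{p+1}$. For white noise the hypothesis therefore holds as soon as $\omega_F\le\Omega_*/2$.

For $p>1$ we use (5) with $\theta^2=\eta s$, where $\eta>0$. With a constant $C$ that depends only on $d$,

$$
T(s)^{1/2}\|P_sF(\phi)\|\le C\Big[\eta s\,T(s/\Lambda)+\frac{Y(\sqrt{\eta s})}{\eta s}\Big].
$$

We integrate against $ps^{p-1}ds$, noting that a site contributes to $Y$ only while $s<|\phi|^2/\eta$. By (6),

$$
\tfrac12S_{p+1}\le C\eta\Lambda^{p+1}S_{p+1}+\frac{Cp}{p-1}\,\eta^{-p}M_{2p+4}.
$$

A small $\eta$ gives $M_{2p+4}\ge c'S_{p+1}$ with $c'=c'(d,p)>0$. For $p=1$ the same bound follows directly from (2), since $S_2/2\le(S_2M_6)^{1/2}$.

Jensen's inequality with the weight $|\phi|^2/\rho$ gives $M_{2m}/\rho\ge(M_{2p+4}/\rho)^{(m-1)/(p+1)}$. This proves (8).

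The estimate is invariant under a change of lattice spacing. If the lattice is refined and $\nu\to0$ at fixed flux and bounded density, the normalized moments in (8) diverge at least as fast as $\nu^{-(m-1)/p}$.

We now turn to exact solutions, which show that the steepness in (B) cannot be ignored.

**(D)** *For a sink $g$ the following are equivalent.*

*(i) There is $c>0$ such that $\sup|\phi|^2\ge c\Delta$ in every stationary state of (1), for every $N$ and every multiple $\nu g$ of the sink.*

*(ii) The sink is doubling.*

That (ii) implies (i) follows from (B). For the converse we construct nearly flat waves at the modulational threshold [13] of the uniform state. Let $q\ge6$ be an even divisor of $N$, put $n=n_1+\dots+n_d$, and seek

$$
\phi=a(1+v)e^{-i\mu t},\qquad v=\sum_{j\ne0}v_je^{2\pi ijn/q},\qquad v_j=v_{-j},\quad a>0,
$$

with $-q/2<j\le q/2$. In this construction $\omega_j=2d(1-\cos(2\pi j/q))$, and $g_j$ is the damping rate of harmonic $j$. For $|j|\ge2$ we have $3\omega_1\le\omega_j\le j^2\omega_1$.

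Put $W=2|v|^2+v^2+|v|^2v$ and $U_j=W_j-v_j\,\mathrm{Re}\,W_0$. The mean of (1) fixes $\mu$ and $\gamma$ through $\mu-i\gamma=-a^2(1+W_0)$. The other components read

$$
(\omega_j-ig_j)v_j-2a^2\,\mathrm{Re}\,v_j=a^2U_j .
\tag{9}
$$

Fix $\delta>0$ below a small absolute constant, and suppose $g_1\le\delta\omega_1/2$. This holds for weak damping, and at every strength if the first harmonic is undamped. Consider the compact convex set

$$
\tfrac13\omega_1\le a^2\le\omega_1,\qquad v_{\pm1}=\delta+iy,\qquad |y|\le\delta^2,\qquad \sum_{|j|\ge2}|v_j|\le30\delta^2 .
$$

On this set $\sum|v_j|\le3\delta$ and $\sum|U_j|\le30\delta^2$. Also $U_1=O(\delta^3)$, because two harmonics $\pm1$ cannot combine to harmonic $1$.

For $|j|\ge2$ the left side of (9) is a real-linear map of $v_j$ that multiplies lengths by at least $\omega_j-2a^2\ge a^2$. We solve these equations for $v_j$, and write the equation for $j=1$ as

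$$
a^2=\frac{\omega_1+g_1y/\delta}{2+\mathrm{Re}\,U_1/\delta},\qquad
y=\frac{g_1\delta+a^2\,\mathrm{Im}\,U_1}{\omega_1}.
$$

This defines a continuous map of the set into itself. Brouwer's theorem gives a solution with

$$
a^2=\omega_1\big(\tfrac12+O(\delta^2)\big),\qquad |\phi|=a(1+O(\delta)),\qquad \Omega_F=\mu<0,
$$

uniformly in $q$. Its particle balance is $\gamma=\sum g_j|v_j|^2$.

To see that the flux is positive, consider a solution in this set of the undamped, undriven equation. Its current $\mathrm{Im}(\bar\phi_n\phi_{n+1})$ is constant in $n$ and odd under reflection, so it vanishes. As $\phi$ has no zeros, $v$ is real. Then $W=3v^2+v^3$, and for $|j|\ge2$

$$
(\omega_j-2a^2+a^2W_0)\,v_j=a^2W_j ,
$$

where the bracket lies between $a^2$ and $\omega_j$.

Let $V$ be the sum of the negative parts of the $v_j$. Every negative product in $W_j$ contains a negative factor, so $V\le(18\delta+27\delta^2)V$. Hence $V=0$. It follows that $W_j\ge3\delta v_{j-1}$, and by induction

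$$
v_j\ge\delta^j/(j!)^2,\qquad 1\le j\le q/2 .
\tag{10}
$$

If the damped solution had $\gamma=0$, then $Gv=0$ and it would solve the undamped equation. But (10) gives $v_{q/2}>0$, and this harmonic is damped at the rate $g_{\max}$. Thus $\gamma>0$ and $J>0$. Since $|c_0|$ is constant, the wave solves (1) with either law for the gain. With a uniformly random phase it is a stationary state.

Suppose now that $g$ is not doubling. If $g$ vanishes on an interval $[0,s_0)$, these waves have $\Delta\ge s_0$, while $\sup|\phi|^2\le2\omega_1\to0$ as $q=N\to\infty$. So (i) fails.

Otherwise there are $s_i\to0$ with $g(2s_i)/g(s_i)\to\infty$. Fix $\delta$ and an integer $r$, and let $q=N$ be the least even integer $q\ge 4r+2$ with $\omega_r\le s_i$. For large $i$ we have $\omega_{2r}\ge2s_i$ and $\omega_r\ge\frac34r^2\omega_1$. As $\nu\to0$, a subsequence of the waves for the sink $\nu g$ converges to an undamped one. For that limit, (10) gives

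$$
\sum_{|j|\le r}g(\omega_j)v_j^2\le9\delta^2g(s_i),\qquad
g(\omega_{2r})v_{2r}^2\ge\frac{\delta^{4r}}{((2r)!)^4}\,g(2s_i).
$$

For large $i$ the second quantity is the larger, so harmonics above $r$ absorb at least half of the flux. For some small $\nu$ we therefore have $\Delta\ge\Omega_D\ge\omega_r/3\ge r^2\omega_1/4$. Then $\sup|\phi|^2\le8\Delta/r^2$ with $r$ arbitrary, which completes the proof of (D).

The chain studied in [7] has $N=512$. For $q=512$, small $\delta$ and any damping strength, the construction gives a steady solution with

$$
J>0,\qquad |\phi_n|<0.01\ \text{ at every site},\qquad \Omega_D>3.8,\qquad |\Omega_F|<10^{-4}.
$$

It even obeys the inequality $|f_\pi|\ge4|c_\pi|$ of [7], because $f_\pi=(4-\mu-i\nu)c_\pi$. The sink absorbs bound harmonics that oscillate at the frequency of the condensate, so no energy deficit arises.

The flux of these flat waves is extremely small. The band sink also admits weak waves whose flux has the largest order that (A) allows. Take $d=1$, $N$ divisible by $6$ and constant gain. We seek $\phi=e^{-i\mu t}\psi_n(\tau)$, with $\tau=\sigma t$ and

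$$
\psi_n(\tau)=\sum_{j=0}^3\sum_{\ell\in\mathbb Z}\psi_{j\ell}\cos(\pi jn/3)\,e^{-i\ell\tau},
$$

for $(\mu,\sigma,\gamma,\nu)$ near $(1,2,\sqrt3,\sqrt3)$. The four spatial harmonics have frequencies $0,1,3,4$, and only the last is damped. The linear part of (1) is therefore singular only on $(j,\ell)=(1,0)$ and $(2,1)$.

We set these two coefficients equal to $\epsilon$. The implicit function theorem, in the norm $\sum(1+|\ell|)|\psi_{j\ell}|$, determines all the others as $\epsilon^3$ times smooth functions of $\epsilon$ and the parameters. Two complex equations $E_1=E_2=0$ remain, where

$$
E_1=\epsilon\big(\mu-1+O(\epsilon^2)\big),\qquad E_2=\epsilon\big(\mu+\sigma-3+O(\epsilon^2)\big).
$$

Their real parts fix $\mu$ and $\sigma$.

For the imaginary parts we pair (1) with $\psi$ and with $i\partial_\tau\psi$, averaging over $n$ and $\tau$. The Hamiltonian terms drop out of the imaginary parts of these pairings. Hence $\mathrm{Im}\,E_1=\mathrm{Im}\,E_2=0$ is equivalent to

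$$
\sum_\ell b_\ell=\sum_\ell\ell\,b_\ell=0,\qquad b_\ell=\gamma|\psi_{0\ell}|^2-\nu|\psi_{3\ell}|^2 .
\tag{11}
$$

To leading order $\psi=\epsilon\cos(2\pi n/3)\,[(-1)^n+e^{-i\tau}]$. The components of $F(\psi)$ at wavenumbers $0$ and $\pi$ are then $\frac14\epsilon^3(e^{i\tau}+3e^{-i\tau})$ and $\frac14\epsilon^3(3+e^{-2i\tau})$. At $(\mu,\sigma)=(1,2)$ this gives

$$
\frac{16}{\epsilon^6}(b_{-1},b_0,b_1,b_2)\ \longrightarrow\
\Big(\frac{\gamma}{1+\gamma^2},\,-\frac{9\nu}{9+\nu^2},\,\frac{9\gamma}{9+\gamma^2},\,-\frac{\nu}{1+\nu^2}\Big),
$$

and the other $b_\ell$ contribute only at higher order.

At $\gamma=\nu=\sqrt3$ the limit is $\frac{\sqrt3}4(1,-3,3,-1)$, which satisfies (11). The derivatives of the two sums with respect to $\gamma$ and $\nu$ are $(\frac14,\frac12)$ and $(-\frac14,\frac14)$, with determinant $3/16$. The implicit function theorem therefore gives an exact solution for every small $\epsilon$, with $\gamma,\nu\to\sqrt3$. Averaged over its two phases it is a stationary state, and

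$$
\sup|\phi|\simeq2\epsilon,\qquad J\simeq\frac{\sqrt3}{8}\epsilon^6,\qquad \Omega_D=4,\qquad \Delta\to2,\qquad R\simeq16\,\epsilon^{-4}.
$$

Both sides of (3) are of order $\epsilon^6$. Also $\sup|\phi|^2$ is of order $\Delta/\sqrt R$, so the power of $R$ in (4) cannot be improved.

The bounds (7) and (8) are optimal as well. For viscosity, the flat waves with fixed $q$ and $\delta\to0$ have $\sup|\phi|^2\to\omega_1/2$ and $\Delta\to3\omega_1/2$, so they approach equality in (7). For hyperviscosity and fixed $\delta$ they have bounded normalized moments, and $\Omega_*$ is at least a constant times $\rho$. They attain (8) up to a constant, with $\rho\to0$ as $q\to\infty$.

Breathers attain (8) in the opposite, strongly intermittent regime. Following [14], we fix a large $\lambda$ and continue a single excited site to a real solution $u$ of $(L+\lambda)u=u^3$. This solution equals $\sqrt\lambda$ at the origin and zero elsewhere, up to a relative error $O(1/\lambda)$ in $\ell^1$ that is uniform in $N$. For large $\lambda$ the operator $L+\lambda-3u^2$ is invertible. The kernel of $L+\lambda-u^2$ is spanned by $u$, and $u$ has nonzero mean.

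The linearized standing-wave equation is therefore invertible in the unknowns $\mathrm{Re}\,u$, $\gamma$, and $\mathrm{Im}\,u$ away from the origin. So the breather persists for small $\nu>0$, with $\Omega_F=-\lambda$. Its $\rho$, $S_p$ and $M_{2m}$ are all of order $N^{-d}$, so $\Omega_*$ is of order one and both sides of (8) are of order $\rho^{1-m}$. The two families together exclude any stronger power law in $\rho$ and $\Omega_*$.

In summary, a flux across a frequency gap $\Delta$ forces peaks of intensity at least a constant times $\Delta/\sqrt R$, and (4) bounds their statistical weight from below. This makes the mechanism of Rumpf and Newell a theorem for every doubling sink, and for their own sink whenever the spectrum is of power-law type. It cannot hold without such a condition. In their model the largest flux at a small amplitude $a$ is positive and, over all chain lengths and rates, of order $a^6$.

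None of the bounds relies on weak nonlinearity, a closure or ergodicity. Two questions remain open. We have not studied the stability of the small-amplitude solutions, so they need not appear in a simulation started from generic data. We also have no upper bound on the density $\rho$. The flat waves show that a bound strong enough to make every state intermittent would have to use more than stationarity.

---

[1] S. Dyachenko, A. C. Newell, A. Pushkarev, and V. E. Zakharov, Physica D **57**, 96 (1992).

[2] Y. Chung, P. M. Lushnikov, and N. Vladimirova, *Collapse turbulence in nonlinear Schrödinger equation*, AIP Conf. Proc. (2009).

[3] D. Cai, A. J. Majda, D. W. McLaughlin, and E. G. Tabak, Physica D **152–153**, 551 (2001).

[4] B. Rumpf and L. Biven, Physica D **204**, 188 (2005); arXiv:nlin/0503005.

[5] C. Josserand, Y. Pomeau, and S. Rica, Phys. Rev. Fluids **5**, 054607 (2020).

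[6] W. Ruffenach, arXiv:2607.18788.

[7] B. Rumpf and A. C. Newell, Phys. Rev. E **69**, 026306 (2004); arXiv:nlin/0312059.

[8] S. Kuksin and A. Shirikyan, J. Phys. A **37**, 3805 (2004).

[9] G. Huang and S. Kuksin, arXiv:2006.11518.

[10] J. Bedrossian, Nonlinearity **37** (2024); arXiv:2306.03251.

[11] L. De Rosa and P. Isett, arXiv:2212.08176.

[12] J. Moser, Ann. Scuola Norm. Sup. Pisa **20**, 265 (1966); J.-M. Bony, Ann. Sci. École Norm. Sup. **14**, 209 (1981).

[13] Yu. S. Kivshar and M. Peyrard, Phys. Rev. A **46**, 3198 (1992).

[14] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
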